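# A short proof of the Fredholm theorems for Maxwell's equations at a conical plasmonic tip

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonnet-Ben Dhia, Chesnel and Rihani proved that the electric and magnetic Maxwell problems at a conical tip with critical permittivity are Fredholm of index zero once an outgoing singularity is added to the function spaces. We derive both theorems from the classical unweighted vector potential operator and its adjoint. The proof uses no weighted elliptic regularity, no asymptotic expansion at the tip, no energy flux identity and no T-coercivity. It also shows that the topological assumption on the domain is unnecessary.

## 1. Known results and what is new

Bonnet-Ben Dhia, Chesnel and Ciarlet [4] proved that Maxwell's equations with sign-changing $\varepsilon,\mu$ are Fredholm in the usual spaces when the scalar operators $\operatorname{div}\varepsilon\nabla$ and $\operatorname{div}\mu\nabla$ are Fredholm in $H^1$. At a conical tip with critical contrast, the scalar condition fails because of singularities $r^{-1/2\pm i\eta}\Phi$ of infinite energy. The scalar problem is repaired by adding one of them to a weighted space. See [5] for corners and [8, Chapter 2] for cones.

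Starting from this scalar framework, Bonnet-Ben Dhia, Chesnel and Rihani [6] treated Maxwell's equations with critical $\varepsilon$ and noncritical $\mu$. Their main results are Theorem 3.6 for the electric field and Theorem 4.9 for the magnetic field (we use the arXiv numbering). Their sequel [7] treats two critical coefficients, several singularities and tips on the boundary. Both papers combine T-coercivity with Kondratiev theory and weighted vector potential theorems. I know of no other proof.

**The new proof.** Theorem 1 below contains both main theorems of [6], with the same hypotheses, spaces and operators. Its proof cites no lemma of [6]. The only results on vector fields that it imports are two classical $L^2$ facts, both also used in [6]. The remaining machinery is replaced as follows.

| Used in [6] | Used here |
|---|---|
| First- and second-order Kondratiev theory for the Laplacian; weighted regularity and compactness of potentials (2.1, A.2–A.5) | Hardy's and Hölder's inequalities (Lemma 2) |
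| An auxiliary weighted curl–curl problem, a singular potential theorem (B.1, B.2), and a compact embedding from [4] | The adjoint of the classical potential (Lemma 2) |
| T-coercivity constructions and separate norm equivalences (3.1, 3.4, 4.4, 4.6, 4.7) | Two direct sums and Hahn–Banach (Lemma 3) |
| The expansion of scalar solutions at the tip; the energy flux identity (C.1) and the nonvanishing of the flux | A dimension count and complex conjugation (Lemma 1) |

**An extension.** Theorem 2 removes the assumption that the domain is simply connected with connected boundary. This case is left open in [6, §5]. A remark in [7, §2.1] says that the methods there can be adapted to it.

**Borrowed ideas.** Correcting a field by the gradient of a scalar solution is central in [4, 6]. Writing a divergence-form operator as a product of three isomorphisms is an idea of Trostorff and Waurick [9]; see also [10, §2]. Unweighted Helmholtz decompositions for non-positive coefficients appear in [11, §3]. Weak vector potentials are also a known tool; see [2].

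## 2. Setting and statement

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain containing a ball $B$ centred at the tip $0$. Put $\Omega'=\Omega\setminus\{0\}$ and $r=|x|$. Fix a real $\theta\in C_c^\infty(B)$ equal to $1$ near $0$. The coefficients $\varepsilon,\mu$ are real, with $\varepsilon^{\pm1},\mu^{\pm1}\in L^\infty(\Omega)$.

We write $(u,v)=\int_\Omega u\cdot\bar v$ whenever the integral exists, $\|\cdot\|$ for the $L^2$ norm, and $V^*$ for the antidual of $V$. Hardy's inequality states that $\|g/r\|\le2\|\nabla g\|$ for $g\in H^1(\mathbb R^3)$.

### Weighted spaces

Let $L_\gamma=\{u:r^\gamma u\in L^2(\Omega)^3\}$. The pairing $(\cdot,\cdot)$ identifies $L_{-\gamma}$ with $L_\gamma^*$.

Let $W_\gamma$ be the space of scalar functions that vanish on $\partial\Omega$ and have finite norm
$$\big(\|r^{\gamma-1}\varphi\|^2+\|r^\gamma\nabla\varphi\|^2\big)^{1/2}.$$
Multiplying by $1-\theta(nx)$, whose gradient is bounded by $C/r$, shows that $C_c^\infty(\Omega')$ is dense in $W_\gamma$. In [6] these spaces are called $\mathbf V^0_\gamma$ and $\mathring{\mathrm V}^1_\gamma$.

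Fix $0<\beta<1/2$. Then $W_{-\beta}\subset H_0^1\subset W_\beta$, the second inclusion by Hardy's inequality. Since $r^{-1-\beta}\in L^2(\Omega)$,
$$\text{every }q\in H_0^1\text{ that is smooth near }0\text{ belongs to }W_{-\beta}.\tag{1}$$

### The singularity

As in [6], $\varepsilon$ is independent of $r$ in $B$. There are a real $\eta\ne0$ and a real nonzero $\Phi\in H^1(\mathbb S^2)$ such that $r^{-1/2+i\eta}\Phi(x/r)$ solves $\operatorname{div}(\varepsilon\nabla\,\cdot)=0$ in $B\setminus\{0\}$. With a real radial cutoff $\chi\in C_c^\infty(B)$ equal to $1$ near $0$, put
$$s=\chi\, r^{-1/2+i\eta}\Phi,\qquad f=-\operatorname{div}(\varepsilon\nabla s)\quad\text{in }\Omega'.$$
Then $s\in W_\beta$ and $\nabla s\notin L_0$. The function $f$ is in $L^2$ and vanishes near $0$, so we may regard $f$ and $\bar f$ as elements of $W_\beta^*$. Moreover, for $a,b\in\mathbb C$,
$$as+b\bar s\in H_0^1\quad\Longrightarrow\quad a=b=0.\tag{2}$$
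Indeed, Hardy's inequality gives $\int_0^1|ar^{i\eta}+br^{-i\eta}|^2\,dr/r<\infty$. In the variable $\log r$, the integrand is periodic with mean $|a|^2+|b|^2$.

### Hypotheses

* **(H1)** $\Omega$ is simply connected and $\partial\Omega$ is connected.
* **(H2)** The operator $A_\mu p=(\mu\nabla p,\nabla\,\cdot)$ is an isomorphism $H^1_\#\to(H^1_\#)^*$, where $H^1_\#$ is the mean-zero subspace of $H^1(\Omega)$.
* **(H3)** The operator $A:W_{-\beta}\to W_\beta^*$ given by $A\varphi=(\varepsilon\nabla\varphi,\nabla\,\cdot)$ is injective and Fredholm of index $-1$.

These are Assumptions 1–3 of [6]. That paper works with $0<\beta<\min(1/2,\beta_0)$, where $\beta_0$ is chosen so that $A$ is Fredholm of index $-1$ for $0<\beta<\beta_0$. Its Assumption 3 is that $A$ is injective. Thus (H3) holds for every weight allowed in [6]. As there, this scalar property is the starting point.

### The Maxwell operators

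Let $H_0(\operatorname{curl})$ be the space of $L^2$ fields with $L^2$ curl and zero tangential trace. Equivalently, it is the closure of $C_c^\infty(\Omega)^3$ in the graph norm of curl. Put
$$R=\{w\in L_0:(w,\nabla p)=0\ \ \forall p\in H^1\},\qquad M=\mu^{-1}R.$$
So $h\in M$ means that $\operatorname{div}(\mu h)=0$ and that $\mu h$ has zero normal trace. The Hilbert spaces of [6] are
$$\begin{aligned}
X^{\rm out}&=\{u=c_u\nabla s+\tilde u:\ c_u\in\mathbb C,\ \tilde u\in H_0(\operatorname{curl}),\ \operatorname{div}(\varepsilon u)=0\text{ in }\Omega'\},\\
Z^{\rm out}&=\{u\in M:\ \operatorname{curl}u=c_u\,\varepsilon\nabla s+\zeta_u,\ c_u\in\mathbb C,\ \zeta_u\in L_{-\beta}\},\\
Z^\beta&=\{u\in M:\ \operatorname{curl}u\in L_\beta\}.
\end{aligned}$$
Their squared norms are, respectively,
$$|c_u|^2+\|\tilde u\|^2+\|\operatorname{curl}u\|^2,\qquad
\|u\|^2+|c_u|^2+\|r^{-\beta}\zeta_u\|^2,\qquad
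\|u\|^2+\|r^\beta\operatorname{curl}u\|^2 .$$
Note that $\operatorname{curl}u=\operatorname{curl}\tilde u\in R$ for $u\in X^{\rm out}$, and that $Z^{\rm out}\subset Z^\beta$ continuously.

The electric operators $\mathbb A_N,\mathbb K_N:X^{\rm out}\to(X^{\rm out})^*$ are
$$\langle\mathbb A_Nu,v\rangle=(\mu^{-1}\operatorname{curl}u,\operatorname{curl}v),\qquad
\langle\mathbb K_Nu,v\rangle=(\varepsilon\tilde u,\tilde v)-c_u\overline{c_v}\,(s,f).$$
The magnetic operators $\mathbb A_T,\mathbb K_T:Z^{\rm out}\to(Z^\beta)^*$ are
$$\langle\mathbb A_Tu,v\rangle=(\varepsilon^{-1}\zeta_u,\operatorname{curl}v),\qquad
\langle\mathbb K_Tu,v\rangle=(\mu u,v).$$
The forms of $\mathbb K_N$ and $\mathbb A_T$ are the regularised integrals of $\varepsilon u\cdot\bar v$ and $\varepsilon^{-1}\operatorname{curl}u\cdot\operatorname{curl}\bar v$ from [6, §3.2 and §4].

> **Theorem 1** ([6, Theorems 3.6 and 4.9]). Assume (H1)–(H3). Then $\mathbb A_N$ and $\mathbb A_T$ are isomorphisms, and $\mathbb K_N$ and $\mathbb K_T$ are compact. Hence $\mathbb A_N-\omega^2\mathbb K_N$ and $\mathbb A_T-\omega^2\mathbb K_T$ are Fredholm of index zero for every $\omega\in\mathbb C$.

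> **Theorem 2.** The last conclusion of Theorem 1 holds without (H1).

## 3. Proof of Theorem 1

### Classical input

Let $X_N=\{g\in H_0(\operatorname{curl}):\operatorname{div}g=0\}$. We use two facts, which involve neither weights nor coefficients.

* The embedding $X_N\subset L_0$ is compact (Weber [12]; see also [1, 3]).
* Under (H1), $\operatorname{curl}:X_N\to R$ is bijective [1, Theorem 3.17].

Let $S:R\to X_N$ be the bounded inverse of curl. Then
$$g-S\operatorname{curl}g\in\nabla H_0^1\qquad\text{for all }g\in H_0(\operatorname{curl}),\tag{3}$$
$$\{h\in L_0:\operatorname{curl}h=0\}=\nabla H^1.\tag{4}$$
For (3), subtract from $g$ its orthogonal projection onto $\nabla H^1_0$. The result lies in $X_N$ and has the same curl. For (4), the left side is the orthogonal complement of $\operatorname{curl}H_0(\operatorname{curl})=R$, and $\nabla H^1$ is closed.

We also need the space
$$D=\{F\in L_\beta:\operatorname{div}F=0\text{ in }\Omega'\}.$$
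By density of $C_c^\infty(\Omega')$, it is the annihilator of $\nabla W_{-\beta}$ in $L_\beta$.

### Three lemmas

**Lemma 1.** *Let $N=\{z\in W_\beta:\operatorname{div}(\varepsilon\nabla z)=0\text{ in }\Omega'\}$.*

*(a) $N\cap(\mathbb Cs+H_0^1)=\{0\}$.*

*(b) The map $(c,\varphi)\mapsto cf+A\varphi$ is an isomorphism $\mathbb C\times W_{-\beta}\to W_\beta^*$.*

*Proof.* By (H3), $\operatorname{ran}A$ is a closed hyperplane. Its annihilator is $N$, so $\dim N=1$. For the same reason there is a relation
$$af+b\bar f+A\varphi=0\qquad\text{with }(a,b)\neq(0,0).$$
For any such relation, $z=as+b\bar s+\varphi$ lies in $N$. It is nonzero by (2), so it spans $N$.

Since $\varepsilon$ is real, $\bar z\in N$, and therefore $\bar z=\lambda z$ for some $\lambda$. Comparing coefficients of $\bar s$ by (2) gives $\bar a=\lambda b$. Hence $b\ne0$.

By (2) again, $z\notin\mathbb Cs+H^1_0$, which proves (a). Since no such relation has $b=0$, we have $f\notin\operatorname{ran}A$. As $A$ is injective, (b) follows. ∎

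**Lemma 2.** *The operator $S$ is compact from $R$ to $L_{-\beta}$. Its adjoint $S^*:L_\beta\to R$, defined by $(S^*F,w)=(F,Sw)$ for $w\in R$, is therefore compact too. It satisfies*
$$\operatorname{curl}S^*F=F\quad\text{in }\Omega\qquad\text{for all }F\in D.$$

*Proof.* Let $w\in R$. The field $\theta Sw$, extended by zero, has curl and divergence bounded in $L^2(\mathbb R^3)$ by $C\|w\|$. By Plancherel's theorem, so is its full gradient. Hardy's inequality then gives $\|r^{-1}Sw\|\le C\|w\|$. By Hölder's inequality,
$$\|r^{-\beta}Sw\|\le\|Sw\|^{1-\beta}\,\|r^{-1}Sw\|^\beta\le C\|Sw\|^{1-\beta}\|w\|^\beta .$$
A bounded sequence $(w_n)$ has a subsequence along which $Sw_n$ converges in $L_0$. Applying this inequality to $w_n-w_m$ shows that it converges in $L_{-\beta}$.

Now let $F\in D$ and $\psi\in C_c^\infty(\Omega)^3$. By (3), $\psi-S\operatorname{curl}\psi=\nabla q$ with $q\in H_0^1$. Since $\Delta q=\operatorname{div}\psi$, the function $q$ is smooth in $\Omega$. So $q\in W_{-\beta}$ by (1), and
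$$(S^*F,\operatorname{curl}\psi)=(F,S\operatorname{curl}\psi)=(F,\psi)-(F,\nabla q)=(F,\psi).\qquad∎$$

The counterpart of $M$ for the coefficient $\varepsilon$ is
$$Y=\{e\in L_{-\beta}:\ \varepsilon(c\nabla s+e)\in D\text{ for some }c\in\mathbb C\}.$$

**Lemma 3.** *The number $c=c(e)$ is unique and is a bounded linear function of $e\in Y$. There are direct sums*
$$L_0=M\oplus\nabla H^1,\qquad L_{-\beta}=Y\oplus\nabla W_{-\beta},$$
*with bounded projections $Q$ onto $M$ and $P$ onto $Y$. The pairing $(\cdot,\cdot)$ induces isomorphisms*
$$J_\mu:M\to R^*,\qquad J_\varepsilon:Y\to D^*.$$

*Proof.* Let $h\in L_0$ and $e\in L_{-\beta}$. For $p\in H^1_\#$ and $(c,\varphi)\in\mathbb C\times W_{-\beta}$, the definitions give
$$\begin{aligned}
h-\nabla p\in M&\iff A_\mu p=(\mu h,\nabla\,\cdot)&&\text{in }(H^1_\#)^*,\\
\varepsilon(c\nabla s+e-\nabla\varphi)\in D&\iff A\varphi-cf=(\varepsilon e,\nabla\,\cdot)&&\text{in }W_\beta^*.
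\end{aligned}$$
In the second line we test with $C_c^\infty(\Omega')$, which is dense in $W_\beta$. By (H2) and Lemma 1(b), each equation has exactly one solution, bounded linearly by the data. This proves the first two assertions, with $Qh=h-\nabla p$ and $Pe=e-\nabla\varphi$.

By Hahn–Banach, restriction to $D$ maps $L_{-\beta}=L_\beta^*$ onto $D^*$. Since $D$ is the annihilator of the closed subspace $\nabla W_{-\beta}=\ker P$, the kernel of this restriction is $\nabla W_{-\beta}$. Restriction is therefore an isomorphism on the complement $Y$. The same argument applies to $M$, because $R$ is the annihilator of $\nabla H^1$. ∎

### The electric problem

We first show that $\operatorname{curl}:X^{\rm out}\to R$ is an isomorphism.

If $\operatorname{curl}u=0$, then $\tilde u=\nabla q$ with $q\in H_0^1$, by (3). Thus $c_us+q\in N$, and $u=0$ by Lemma 1(a).

Given $w\in R$, put $e=PSw\in Y$. This field differs from $Sw$ by an element of $\nabla H_0^1$. So $e\in H_0(\operatorname{curl})$, and $c(e)\nabla s+e$ is an element of $X^{\rm out}$ with curl $w$. This proves the claim, together with the formula
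$$\tilde u=PS\operatorname{curl}u\qquad(u\in X^{\rm out}).\tag{5}$$

By definition, $\mathbb A_N$ is the composition
$$X^{\rm out}\xrightarrow{\ \mu^{-1}\operatorname{curl}\ }M\xrightarrow{\ J_\mu\ }R^*\xrightarrow{\ \operatorname{curl}^*\ }(X^{\rm out})^*,\tag{6}$$
where $\operatorname{curl}^*\ell=\ell\circ\operatorname{curl}$. Each arrow is an isomorphism.

By (5) and Lemma 2, the map $u\mapsto\tilde u$ is compact from $X^{\rm out}$ to $L_{-\beta}\subset L_0$. Since $\|\mathbb K_Nu\|_{(X^{\rm out})^*}\le C(\|\tilde u\|+|c_u|)$, the operator $\mathbb K_N$ is compact.

### The magnetic problem

The map $\operatorname{curl}:Z^\beta\to D$ is injective, because its kernel is $M\cap\nabla H^1=\{0\}$ by (4) and Lemma 3. The projection $Q$ does not change curls, so $QS^*$ is a right inverse by Lemma 2. Hence the map is an isomorphism, and
$$v=QS^*\operatorname{curl}v\qquad(v\in Z^\beta).\tag{7}$$

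For $u\in Z^{\rm out}$ put $\Lambda u=\varepsilon^{-1}\zeta_u$. Since $\varepsilon(c_u\nabla s+\Lambda u)=\operatorname{curl}u\in D$, we have $\Lambda u\in Y$ and $c(\Lambda u)=c_u$. By the preceding paragraph, $\Lambda:Z^{\rm out}\to Y$ is an isomorphism, with inverse
$$e\mapsto QS^*\big(\varepsilon(c(e)\nabla s+e)\big).$$

By definition, $\mathbb A_T$ is the composition
$$Z^{\rm out}\xrightarrow{\ \Lambda\ }Y\xrightarrow{\ J_\varepsilon\ }D^*\xrightarrow{\ \operatorname{curl}^*\ }(Z^\beta)^*.\tag{8}$$
Again each arrow is an isomorphism.

By (7) and Lemma 2, $Z^\beta$ embeds compactly in $L_0$, and hence so does $Z^{\rm out}$. Since $\|\mathbb K_Tu\|_{(Z^\beta)^*}\le C\|u\|$, the operator $\mathbb K_T$ is compact.

A compact perturbation of an isomorphism is Fredholm of index zero. This completes the proof of Theorem 1. ∎

## 4. Arbitrary topology: proof of Theorem 2

Lemmas 1 and 3 and the factorisations (6) and (8) do not use (H1). We show that the outer arrows of each factorisation are Fredholm with opposite indices, and that $\mathbb K_N$ and $\mathbb K_T$ remain compact.

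**The potential.** On any bounded Lipschitz domain, both $X_N$ and $X_T=\{w\in R:\operatorname{curl}w\in L_0\}$ embed compactly in $L_0$ [12, 3]. Their curl-free subspaces $\mathcal H_N$ and $\mathcal H_T$ are therefore finite-dimensional. Fields in $\mathcal H_N$ are harmonic, so they are smooth in $\Omega$ and belong to $L_{-\beta}$.

Compactness also gives $\|g\|\le C\|\operatorname{curl}g\|$ on $X_N\cap\mathcal H_N^\perp$, by the usual contradiction argument. So curl maps this space isomorphically onto the closed space $R_0=\operatorname{curl}H_0(\operatorname{curl})$, whose orthogonal complement in $R$ is $\mathcal H_T$. Let $S$ now denote the inverse of this isomorphism. Statements (3) and (4) become
$$g-S\operatorname{curl}g\in\nabla H_0^1\oplus\mathcal H_N,\qquad
\{h\in L_0:\operatorname{curl}h=0\}=\nabla H^1\oplus\mathcal H_T.\tag{9}$$

The proof of Lemma 2 shows that $S:R_0\to L_{-\beta}$ and $S^*:L_\beta\to R_0$ are compact. Its last display acquires one extra term $-(F,k)$ with $k\in\mathcal H_N$. Hence $\operatorname{curl}S^*F=F$ for all $F$ in
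$$D_0=\{F\in D:(F,k)=0\ \ \forall k\in\mathcal H_N\}.$$

**The electric problem.** As before, $PS$ provides a right inverse of curl on $R_0$, so $\operatorname{curl}X^{\rm out}=R_0$.

Given $u\in X^{\rm out}$, let $k_u$ be the orthogonal projection of $\tilde u$ onto $\mathcal H_N$, and put $e=P(S\operatorname{curl}u+k_u)$. By (9), $u-c(e)\nabla s-e$ is the gradient of an element of $N\cap(\mathbb Cs+H_0^1)$. Lemma 1(a) gives
$$\tilde u=P(S\operatorname{curl}u+k_u),\qquad c_u=c(\tilde u).$$
Thus $u\mapsto\tilde u$ is compact into $L_{-\beta}$, and $\mathbb K_N$ is compact. The same formulas show that $\operatorname{curl}:X^{\rm out}\to R$ has finite-dimensional kernel, so it is Fredholm. Its adjoint has the opposite index. By (6), $\mathbb A_N$ is Fredholm of index zero.

**The magnetic problem.** By (9) and Lemma 3, the maps $\operatorname{curl}:Z^\beta\to D$ and $\Lambda:Z^{\rm out}\to Y$ have the same finite-dimensional kernel $Q\mathcal H_T$.

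To find their ranges, let $v\in Z^\beta$ and $k\in\mathcal H_N$. The identity $(\operatorname{curl}v,g)=(v,\operatorname{curl}g)$ holds for the test field $g=\theta k$. It also holds for $g=(1-\theta)k$, by approximating $k$ with test fields, since $\operatorname{curl}v$ is square integrable away from $0$. Adding the two identities gives $(\operatorname{curl}v,k)=0$. Since $QS^*$ is a right inverse of curl on $D_0$, we obtain
$$\operatorname{curl}Z^\beta=D_0,\qquad
\Lambda Z^{\rm out}=\{e\in Y:\varepsilon(c(e)\nabla s+e)\in D_0\}.$$

Each range is defined by $\dim\mathcal H_N$ continuous linear conditions. These conditions are independent in both cases. Indeed, let $0\ne k\in\mathcal H_N$. By the Poincaré lemma, $k=\operatorname{curl}g$ in $B$ for a smooth field $g$. The field
$$F=k-\operatorname{curl}(\theta g)$$
is square integrable, divergence-free and zero near $0$. So $F\in D$, and $\varepsilon^{-1}F\in Y$ with $c(\varepsilon^{-1}F)=0$. But $(F,k)=\|k\|^2\neq0$.

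Therefore $\operatorname{curl}:Z^\beta\to D$ and $\Lambda$ are Fredholm with the same index. By (8), $\mathbb A_T$ is Fredholm of index zero.

Finally, the bounded map $v\mapsto v-QS^*\operatorname{curl}v$ sends $Z^\beta$ into the finite-dimensional space $Q\mathcal H_T$. So $Z^\beta$ still embeds compactly in $L_0$, and $\mathbb K_T$ is compact. Compact perturbations preserve the Fredholm property and the index, which proves Theorem 2. ∎
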